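\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\def\1{{\bf 1}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\JJ{{\mathcal J}}
\def\DD{{\mathcal D}}
\def\GG{{\mathcal G}}
\def\TT{{\mathcal T}}
\def\MM{{\mathcal M}}
\def\wh{\widehat}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Resurrection by a scale invariant return kernel]
{Absorption of L\'evy processes resurrected by a scale invariant return kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a real L\'evy process which, whenever it jumps from $(0,\infty)$ to a point $z<0$, is restarted from $U|z|$, where $U$ has a given law $\phi$. For strictly stable processes and $\phi$ with a logarithmic moment, Kim, Song and Vondra\v{c}ek determined when absorption at $0$ occurs in finite time. We remove the moment assumption and show that, outside the critical case, the criterion holds in the whole small time domain of attraction. Our main result is a necessary and sufficient integral test in terms of the characteristic exponent and the Mellin transform of $\phi$. It covers critical processes and processes of variable order, provided the local stable parameters have square integrable derivatives on the logarithmic scale. The test becomes false if the square is replaced by any higher power.
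\end{abstract}
\maketitle

\section{Introduction}

Let $\eta$ be a real L\'evy process which is not a compound Poisson process, and let $\Psi$ be its characteristic exponent, $\E_0e^{i\theta\eta_t}=e^{-t\Psi(\theta)}$. Let $\phi$ be a probability measure on $(0,\infty)$. Run $\eta$ from $x>0$ until its first exit time $\tau$ from $(0,\infty)$. If it lands at $z<0$, restart it from $U|z|$, where $U$ is an independent random variable with law $\phi$, and repeat. Thus the \emph{return kernel} is $p(z,A)=\phi(|z|^{-1}A)$. Under our assumptions the process never lands exactly at $0$. Let $\zeta\in(0,\infty]$ be the limit of the successive exit times. From time $\zeta$ on, the \emph{resurrected process} $\overline X$ stays at $0$.

We say that $0$ is \emph{inaccessible} if $\P_x(\zeta<\infty)=0$ for all $x>0$. We say that $0$ is \emph{accessible} if $\P_x(\zeta<\infty)$ is positive for all $x>0$ and tends to $1$ as $x\downarrow0$. One cannot ask for probability one in general, since $\eta$ may drift to $+\infty$.

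These return kernels were introduced by Kim, Song and Vondra\v{c}ek \cite{KSV} for a strictly $\alpha$-stable $\eta$ with two-sided jumps. Write $\rho=\P_0(\eta_1>0)$ and $\wh\rho=1-\rho$. In that setting $\overline X$ is self-similar. By \cite[Theorem 1.1]{KSV}, if $\int|\log u|\phi(du)<\infty$, the mean of its Lamperti transform is a positive multiple of
\begin{equation}\label{e:ksv}
\pi\cot(\pi\alpha\wh\rho)+\int\log u\,\phi(du).
\end{equation}
Hence $\zeta$ is finite exactly when \eqref{e:ksv} is negative. The purpose of this paper is to decide absorption without self-similarity.

Our first result needs no assumption on $\phi$. Put $\ell_\phi:=\int\log u\,\phi(du)$ whenever this integral makes sense in $[-\infty,\infty]$. If its positive and negative parts are both infinite, put $\ell_\phi:=-\infty$ if
$$
\int_{(1,\infty)}\frac{\log u}{\int_{1/u}^1\phi((0,v))\,v^{-1}dv}\,\phi(du)<\infty,
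$$
and $\ell_\phi:=+\infty$ otherwise. Let $\Phi$ be the Laplace exponent of the descending ladder height process of $\eta$.

\begin{thm}\label{t:rv}
Let $\phi$ be arbitrary, and suppose that $\Phi$ is regularly varying at infinity with index $b\in(0,1)$. Then $0$ is accessible if $\pi\cot(\pi b)+\ell_\phi<0$, and inaccessible if $\pi\cot(\pi b)+\ell_\phi>0$.

If $\eta$ is strictly stable with $b=\alpha\wh\rho\in(0,1)$, then $\zeta<\infty$ a.s.\ if $\pi\cot(\pi b)+\ell_\phi<0$, and $\zeta=\infty$ a.s.\ otherwise.
\end{thm}

The second part settles the absorption problem of \cite{KSV} for every $\phi$. The first part applies, with $b=\alpha\wh\rho$, to every process attracted at small times to such a stable process, see Subsection \ref{ss:WH}. It says nothing about the critical case, or about processes whose order changes with the scale. Our main result treats both. Write
$$
\log\Psi(e^s)=R(s)+iI(s),\qquad \beta(s):=\frac{R'(s)}2+\frac{I(s)}\pi ,
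$$
with the principal logarithm. For a strictly stable process $R'\equiv\alpha$, $I\equiv\pi\alpha(\frac12-\rho)$ and $\beta\equiv\alpha\wh\rho$. We let these parameters vary, and they need not converge.

\medskip\noindent
{\bf (H)} $\Psi$ is $C^2$ near $+\infty$, $\ 0<\liminf_{s\to\infty}\beta(s)\le\limsup_{s\to\infty}\beta(s)<1$, and
$$
\int^\infty\big(R''(s)^2+I'(s)^2+I''(s)^2\big)\,ds<\infty .
$$

Let $M(z):=\int u^z\phi(du)$, and let $\MM$ be the interior of the real interval on which $M$ is finite. Suppose $0\in\MM$. For $b\in(0,1)$ the function
\begin{equation}\label{e:m}
m_b(z):=M(z)\,\frac{\sin\pi b}{\sin\pi(b-z)},\qquad z\in\MM\cap(b-1,b),
\end{equation}
is strictly convex and $m_b(0)=1$. Let $\kappa(b)$ be the second root of $m_b(z)=1$, with $\kappa(b)=0$ when $0$ is a double root. It exists for all $b\in(0,1)$ if $M$ tends to infinity at each endpoint of $\MM$ lying in $(-1,1)$. This includes point masses and both families of densities in \cite[Section 2.3]{KSV}.

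\begin{thm}\label{t:main}
Suppose that {\bf (H)} holds, that $0\in\MM$, and that $\kappa(b)$ exists for all $b\in[\liminf\beta,\limsup\beta]$. Then $0$ is accessible if
\begin{equation}\label{e:test}
\int^\infty\exp\Big(-\int^s\kappa(\beta(r))\,dr\Big)\,ds<\infty,
\end{equation}
and inaccessible otherwise.
\end{thm}

The sign of $\kappa(b)$ is opposite to that of $m_b'(0)=\pi\cot(\pi b)+\ell_\phi$, so for constant $\beta$ we recover \eqref{e:ksv}. If $\phi=\delta_1$, then $\kappa(b)=2b-1$. If moreover $\eta$ is symmetric, then $\overline X$ is $|\eta|$ absorbed at $0$, and \eqref{e:test} becomes the classical condition $\int^\infty d\theta/\Psi(\theta)<\infty$ for hitting points.

Near the critical index the test takes a simple form, in which the second logarithmic moment of $\phi$ appears. Define $a\in(0,1)$ and $p\in(0,2]$ by
$$
\pi\cot(\pi a)=-\ell_\phi,\qquad p:=\frac{2(\pi^2+\ell_\phi^2)}{\pi^2+\int(\log u)^2\phi(du)} .
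$$

\begin{corollary}\label{c:crit}
Suppose that {\bf (H)} holds, $0\in\MM$ and $\int^\infty(\beta(s)-a)^2ds<\infty$. Then $0$ is accessible if
$$
\int^\infty\Big(\frac{\lambda^a}{\Phi(\lambda)}\Big)^{p}\,\frac{d\lambda}\lambda<\infty,
$$
and inaccessible otherwise. For symmetric $\eta$ one may replace $\Phi$ by $\sqrt\Psi$.
\end{corollary}

It is natural to ask whether the test remains valid without the integrability condition in {\bf (H)}. It does not, and the power $2$ is the exact threshold.

\begin{thm}\label{t:sharp}
Let $\phi$ be any point mass other than $\delta_1$. There are two L\'evy processes with the following properties. Their exponents are asymptotic at infinity to the same strictly stable exponent. For both, $\beta(s)\to a$, and $R'',I',I''$ are in $L^q$ near $+\infty$ for every $q>2$. Condition \eqref{e:test} holds for both or fails for both. Yet $0$ is accessible for one and inaccessible for the other.
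\end{thm}

For non-stable $\eta$, we leave the general critical case open when {\bf (H)} fails or $0\notin\MM$.

Special cases of the processes in \cite{KSV} appeared in \cite{KPW,KPV}. Later work on returns from the exit position, such as \cite{BFS,BK,CKSV}, concerns jumps of stable type with a fixed index. Caballero, Chaumont and Rivero \cite{CCR} consider general L\'evy processes under a different rule: the process restarts from its position before the jump. That rule is not given by a return kernel.

We study the Markov chain of return positions. In the stable case it is a multiplicative random walk. This was used in \cite{BFS}, and for a Langevin model in \cite{JP}, where a cotangent threshold also occurs. For oscillating random walks, overshoot chains were used in \cite{RF}. In our setting the walk is inhomogeneous, and we use Lyapunov functions as in Lamperti's problem \cite{Lam,DKW}. The drift need not be small, have a fixed sign, or converge. The natural approximate scale function leaves an error which is only known to be square integrable, and we remove it by a corrector. This is modelled on the theory of $L^2$ perturbations of differential equations of Hartman and Wintner \cite{HW}. The examples in Theorem \ref{t:sharp} resemble the oscillating potentials of von Neumann and Wigner.

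{\bf Organization of the paper}: Section \ref{s:prelim} collects facts about ladder heights and about $\kappa$. In Section \ref{s:res} we reduce the problem to the chain of return positions and prove Theorem \ref{t:rv}. Section \ref{s:est} contains estimates of the overshoot density under {\bf (H)}. In Section \ref{s:test} we prove Theorem \ref{t:main} and Corollary \ref{c:crit}, and give examples. Theorem \ref{t:sharp} is proved in Section \ref{s:sharp}.

{\bf Notation}: The letters $c,C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. The symbol $\wp(y)$ stands for $C(1+|y|)^N$ with some constants $C,N$, which may also change. An omitted lower limit of integration is any sufficiently large number.

\section{Preliminaries}\label{s:prelim}

\subsection{Ladder heights and overshoots}
The facts in this subsection can be found in \cite[Chapters III and VI]{Ber} and \cite[Chapters 5 and 6]{Kyp}. Let $H$ be the descending ladder height process, $V$ its potential measure and $\Pi$ its L\'evy measure. We regard the killing rate as a mass of $\Pi$ at $\infty$, and write $V(x)=V([0,x])$ and $\overline\Pi(x)=\Pi((x,\infty])$. In all our results
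\begin{equation}\label{e:stand}
\Phi(\lambda)\to\infty\quad\text{and}\quad\Phi(\lambda)/\lambda\to0\qquad\text{as }\lambda\to\infty.
\end{equation}
Under {\bf (H)} this will follow from Lemma \ref{l:B}. Thus $H$ has no drift and $\Pi$ is infinite, so $H$ a.s.\ passes a given level $x>0$ by a jump from strictly below to strictly above. The overshoot $O(x)$ has the law of $-\eta_\tau$ under $\P_x$, the value $\infty$ corresponding to $\tau=\infty$. We have
\begin{equation}\label{e:over}
\P(O(x)>z)=\int_{[0,x]}\overline\Pi(x-y+z)V(dy),\qquad V(x)\asymp\frac1{\Phi(1/x)}.
\end{equation}
Let $\Phi(q,\lambda)\ge\Phi(\lambda)$ be the bivariate descending ladder exponent. The negative of the infimum of $\eta$ up to an independent standard exponential time has Laplace transform $\Phi(1,0)/\Phi(1,\lambda)$ under $\P_0$. Markov's inequality with $\lambda=1/x$ gives
\begin{equation}\label{e:time}
\E_x[1-e^{-\tau}]\le CV(x).
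\end{equation}

If $\Phi(\lambda)=\lambda^b$, $b\in(0,1)$, then $V$ and $\Pi$ have densities $x^{b-1}/\Gamma(b)$ and $bx^{-1-b}/\Gamma(1-b)$. In this case $-\log(O(x)/x)$ has the density $g_b$, where
\begin{equation}\label{e:gb}
g_b(y)=\frac{\sin\pi b}\pi\,\frac{e^{by}}{1+e^y},\qquad
\int_\R e^{-zy}g_b(y)\,dy=\frac{\sin\pi b}{\sin\pi(b-z)}
\end{equation}
for $b-1<\re z<b$. The mean of $g_b$ is $-\pi\cot\pi b$. If $\Phi$ is only regularly varying at infinity with index $b$, then $\overline\Pi(x)\sim\Phi(1/x)/\Gamma(1-b)$ as $x\downarrow0$, and the law of $-\log(O(x)/x)$ converges weakly to $g_b(y)dy$ (the Dynkin--Lamperti theorem).

\subsection{The Wiener--Hopf factor}\label{ss:WH}
Let $\Sigma:=\{|\im z|<\pi/2\}$ and
$$
B(z):=\frac d{dz}\log\Phi(e^z),\qquad z\in\Sigma.
$$
The following is a form of the Baxter--Donsker formula \cite{BD}.

\begin{lemma}\label{l:BD}
The function $R(r)e^{-|r|}$ is integrable, and for $z\in\Sigma$,
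\begin{equation}\label{e:BD}
B(z)=\frac1{2\pi}\int_\R\big(\sech'(z-r)R(r)+\sech^2(z-r)I(r)\big)\,dr .
\end{equation}
\end{lemma}
\begin{proof}
Since $\eta$ is not compound Poisson, $\Psi(\theta)\neq0$ for $\theta\ne0$. The Wiener--Hopf factorization reads $\Psi(\theta)=\Phi_+(-i\theta)\Phi(i\theta)$, where $\Phi_+$ is the suitably normalized ascending ladder exponent. All three functions have nonnegative real part, so the principal logarithms add. In the right half-plane, $\log\Phi$ and $\log\Phi_+$ are analytic with bounded imaginary parts. Transferred to the unit disc they therefore belong to $H^2$. This gives the integrability. Cauchy's formula, to which $\log\Phi_+(-i\theta)$ contributes nothing, gives
$$
(\log\Phi)'(\lambda)=-\frac1{2\pi}\int_\R\frac{\log\Psi(\theta)}{(\lambda-i\theta)^2}\,d\theta,\qquad\re\lambda>0 .
$$
Put $\lambda=e^z$, $\theta=\pm e^r$ and use $\Psi(-\theta)=\overline{\Psi(\theta)}$.
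\end{proof}

Suppose that $\eta$ is attracted at small times, without centering, to a strictly stable process. Then $|\Psi|$ is regularly varying at infinity with index $\alpha$, and $I(s)\to\pi\alpha(\frac12-\rho)$. Since $|\Psi(\theta)|\ge c\theta^2$ near $0$, we have $|R(r)-R(s)|\le C(1+|r-s|)$ for $s\ge0$ and $r\in\R$. Replace $R(r)$ by $R(r)-R(s)$ in the formula for $B(s)$. Dominated convergence yields $B(s)\to\alpha\wh\rho$. Hence $\Phi$ is regularly varying with index $\alpha\wh\rho$.

\subsection{The function $\kappa$}\label{ss:kappa}
Suppose $0\in\MM$, and let $\sigma$ be the law of $-\log U$. By \eqref{e:gb}, $m_b$ is the two-sided Laplace transform of $g_b*\sigma$. Put
$$
n_b(z):=\frac{m_b(z)-1}z=\int_0^1m_b'(\lambda z)\,d\lambda .
$$
For real $z$ we have $n_b'(z)>0$, and $\kappa(b)$ is the real zero of $n_b$. By the implicit function theorem, $\kappa$ is smooth and its domain is open. The domain contains $a$, and $\kappa(a)=0$. Since $\pi^2/\sin^2\pi a=\pi^2+\ell_\phi^2$, at $(b,z)=(a,0)$ we have
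$$
\partial_bn_b=-(\pi^2+\ell_\phi^2),\qquad
\partial_zn_b=\tfrac12m_a''(0)=\tfrac12\Big(\pi^2+\int(\log u)^2\phi(du)\Big).
$$
Therefore $\kappa'(a)=p$.

\section{Resurrected process}\label{s:res}

\subsection{The chain of return positions}
Assume \eqref{e:stand}. We build $\overline X$ from the increments of a single path of $\eta$ and from independent variables $U_1,U_2,\dots$ with law $\phi$. Let $0=\tau_0<\tau_1<\dots$ be the exit times, let $-O_n$ be the $n$-th exit position, and put $Y_0=x$, $Y_n=U_nO_n$. If $\tau_n=\infty$, we put $O_k=Y_k=\infty$ for $k\ge n$. Given the past, $O_{n+1}$ has the law of $O(Y_n)$.

\begin{lemma}\label{l:red}
There is $x_*>0$ such that, up to null sets,
$$
\{\limsup Y_n<x_*\}\subset\{\zeta<\infty\}\subset\{Y_n+O_{n+1}\to0\}.
$$
\end{lemma}
\begin{proof}
The second inclusion holds because $Y_n+O_{n+1}=\eta_{\tau_n}-\eta_{\tau_{n+1}}$ and $\eta$ has left limits. For the first, choose $z>0$ and $u\in(0,1)$ with $\overline\Pi(2z)\phi((u,\infty))>0$, and put $x_*=uz$. By \eqref{e:over} and \eqref{e:time}, for $y<x_*$,
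$$
\P_y(Y_1>x_*)\ge\phi((u,\infty))\overline\Pi(2z)V(y)\ge c\,\E_y[1-e^{-\tau}].
$$
On $\{\limsup Y_n<x_*\}$ all $\tau_n$ are finite, and $\sum_n\P_{Y_n}(Y_1>x_*)<\infty$ by the conditional Borel--Cantelli lemma. So the series $\sum_n(1-e^{-(\tau_{n+1}-\tau_n)})$ has a finite compensator on this event, and hence converges there.
\end{proof}

The next lemma allows us to change the large jumps of $H$. Fix $x_0>0$. Let $H'$ be an unkilled driftless subordinator whose L\'evy measure equals $\Pi$ on $(0,x_0]$ and gives mass $\overline\Pi(x_0)$ to $(x_0,\infty)$. Let $O_n',Y_n'$ be the above variables for the process $-H'$. Put $S_n=-\log Y_n'$, and write ${\bf E}_s$ for expectation given $S_0=s$.

\begin{lemma}\label{l:crit}
(a) If, for some $\eps>0$, $\P_x(\sup_nY_n'<\eps)=0$ for all $x>0$, then $0$ is inaccessible for $\overline X$.

\noindent(b) If $\lim_{x\downarrow0}\P_x(\sup_nY_n'<\eps)=1$ for every $\eps>0$, then $0$ is accessible for $\overline X$.

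\noindent(c) Let $F:\R\to[0,\infty)$ satisfy ${\bf E}_sF(S_1)\le F(s)$ for all large $s$. If $F(s)\to\infty$ as $s\to\infty$, then $0$ is inaccessible. If $F(s)\to0$ and $\inf_{r\le s}F(r)>0$ for every $s$, then $0$ is accessible.
\end{lemma}
\begin{proof}
The subordinators $H$ and $H'$ can be coupled to agree until their first jump larger than $x_0$. Hence an event which requires $Y_n+O_{n+1}\le x_0$ for all $n$ has the same probability for the two chains.

(a) Suppose $\P_x(\zeta<\infty)>0$. By Lemma \ref{l:red} and the Markov property, there is $y$ with $\P_y(\sup_n(Y_n+O_{n+1})<\eps\wedge x_0)>0$. This contradicts the assumption.

(b) Take $\eps<x_*\wedge(x_0/2)$ with $\phi((2\eps/x_0,\infty))\ge1/2$. Considering the first $n$ with $O_n'>x_0/2$, we get
$$
\P_x(\sup_nO_n'>x_0/2)\le2\,\P_x(\sup_nY_n'\ge\eps)\to0\qquad(x\downarrow0).
$$
Thus $\P_x(\sup_nY_n<\eps)\to1$, and $\P_x(\zeta<\infty)\to1$ by Lemma \ref{l:red}. The law of $H_1$ charges every open subinterval of $(0,\infty)$, see \cite[Theorem 24.10]{Sat}. So from any $x$ the position $Y_1$ is arbitrarily small with positive probability, and $\P_x(\zeta<\infty)>0$.

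(c) For small $\eps$, the process $F(S_n)$ stopped when $Y_n'\ge\eps$ is a nonnegative supermartingale. On $\{\sup_nY_n'<\eps\}$ we have $S_n\to\infty$, by Lemma \ref{l:red} applied to $-H'$. If $F\to\infty$, this event is therefore null, and (a) applies. In the other case, the probability of ever stopping is at most $F(S_0)/\inf_{r\le-\log\eps}F(r)$, and (b) applies.
\end{proof}

\subsection{Absorption under regular variation}
In this subsection $\Phi$ is regularly varying at infinity with index $b\in(0,1)$. We obtain $H'$ by moving the mass of $\Pi$ on $(1,\infty]$ to the point $2$. This changes $\Phi$ by a bounded function. We work with $H'$ and omit the primes.

\begin{lemma}\label{l:tail}
There is $\delta>0$ such that $\P(|\log(O(x)/x)|>y)\le Ce^{-\delta y}$ for all $y>0$ and all small $x$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $\delta<b<1-2\delta$. For $z\ge x$, \eqref{e:over} and Potter's bounds give
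$$
\P(O(x)>z)\le V(x)\overline\Pi(z)\le C\,\frac{\Phi(1/z)}{\Phi(1/x)}\1_{\{z<2\}}\le C(x/z)^\delta .
$$
Now let $0<h\le x/2$. By the strong Markov property,
$$
\P(O(x)\le h)V(h)\le V([x,x+2h]).
$$
The measure $yV(dy)$ has Laplace transform $\Phi'/\Phi^2$, so it is the convolution of $V*V$ with $y\Pi(dy)$. Also $\int_{(0,2x]}y\Pi(dy)\le Cx\Phi(1/x)$. Esseen's inequality \cite{Ess} says that a finite measure $\nu$ gives mass at most $Ch\int_0^{1/h}|\wh\nu(\theta)|d\theta$ to any interval of length $2h$. We apply it to $e^{-y/x}(V*V)(dy)$ and obtain
$$
\P(O(x)\le h)\le Ch\int_0^{1/h}\frac{\Phi(1/x)\Phi(1/h)}{|\Phi(1/x+i\theta)|^2}\,d\theta .
$$
Here $\re\Phi(1/x+i\theta)=\int(1-e^{-y/x}\cos\theta y)\Pi(dy)\ge\Phi(1/x)$. For $\theta\ge1/x$ this integral is also at least $c\,\Pi((\frac1{2\theta},\frac1\theta])\ge c\,\Phi(\theta)$. By Potter's bounds the integrand in the display is at most $C(\theta x)^{-\delta}(\theta h)^{-1+2\delta}$. Hence $\P(O(x)\le h)\le C(h/x)^\delta$.
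\end{proof}

\noindent{\bf Proof of Theorem \ref{t:rv}:}
We have
\begin{equation}\label{e:eri}
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\log U_k=\ell_\phi\quad\text{a.s.}
\end{equation}
When the mean makes sense, this is the strong law of large numbers. Otherwise it is Erickson's theorem \cite[Theorem 2 and Corollary 1]{Eri}, whose test is the one in the definition of $\ell_\phi$.

Let $q_x$ be the quantile function of $\log(O(x)/x)$, and put $q^+_\eps=\sup_{x<\eps}q_x$ and $q^-_\eps=\inf_{x<\eps}q_x$. By the Dynkin--Lamperti theorem $q_x$ converges pointwise on $(0,1)$ as $x\downarrow0$. By Lemma \ref{l:tail}, $|q_x(u)|\le C|\log(u(1-u))|$ for small $x$. Thus $\int_0^1q^\pm_\eps(u)du\to\pi\cot\pi b$ as $\eps\downarrow0$. With independent uniform variables $\xi_n$, we realize the chain as
$$
\log Y_n=\log Y_{n-1}+q_{Y_{n-1}}(\xi_n)+\log U_n .
$$
Up to and including the first $n$ with $Y_n\ge\eps$, the variable $\log(Y_n/x)$ lies between the random walks $W_n^\pm=\sum_{k\le n}(q_\eps^\pm(\xi_k)+\log U_k)$.

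Let $\eps$ be small. If $\pi\cot\pi b+\ell_\phi<0$, then $\sup_nW_n^+<\infty$ a.s.\ by \eqref{e:eri}, and Lemma \ref{l:crit}(b) applies. If $\pi\cot\pi b+\ell_\phi>0$, then $\sup_nW_n^-=\infty$ a.s., and Lemma \ref{l:crit}(a) applies.

If $\eta$ is strictly stable, then $\P_x(\zeta<\infty)$ does not depend on $x$, so only the case $\pi\cot\pi b+\ell_\phi=0$ remains. In that case the logarithm of the original chain is a nondegenerate random walk with mean zero. Its upper limit is $+\infty$, and $\zeta=\infty$ a.s.\ by Lemma \ref{l:red}. \qed

\section{Estimates of the overshoot density}\label{s:est}

In this section and in Subsection \ref{ss:lyap} the assumptions of Theorem \ref{t:main} are in force. Fix a compact interval $\JJ$ in the domain of $\kappa$ whose interior contains $[\liminf\beta,\limsup\beta]$. Let $\kappa_-=0\wedge\min_\JJ\kappa$ and $\kappa_+=0\vee\max_\JJ\kappa$. Fix $\delta>0$ such that $[\kappa_--3\delta,\kappa_++3\delta]\subset\MM$ and
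\begin{equation}\label{e:gap}
b,\quad1-b,\quad b-\kappa(b),\quad1-b+\kappa(b)\ \ge\ 3\delta\qquad\text{for }b\in\JJ .
\end{equation}

\subsection{The local index of $\Phi$}
Let $\Sigma_+=\{w\in\Sigma:\re w\ge0\}$.

\begin{lemma}\label{l:B}
There are $s_0$ and a positive function $\omega\in L^2(\R)\cap C_0(\R)$ with
\begin{equation}\label{e:om}
\omega(s+y)\le(1+|y|)\,\omega(s),\qquad s,y\in\R,
\end{equation}
such that the following hold for $s\ge s_0$ and $w\in\Sigma_+$.

\noindent(i) $|B'(s)|\le C\omega(s)$ and $|B(s+w)-B(s)|\le\wp(w)\omega(s)$.

\noindent(ii) $\int_\R|B'(s+\log(1+it))|\,(1+|t|)^{-1-\delta}dt\le C\omega(s)$.

\noindent(iii) $B(s),\beta(s)\in\JJ$. For every $h\in C^2(\JJ)$, the integral $\int_{s_0}^s(h(B(r))-h(\beta(r)))dr$ is bounded in $s$.

In particular, \eqref{e:stand} holds and $B$ is bounded on $s_0+\Sigma_+$.
\end{lemma}
\begin{proof}
Multiply $R$ and $I$ by a smooth cutoff which equals $1$ near $+\infty$ and is supported in a right half-line where they are $C^2$. Call the results $R_1$ and $I_1$. Split \eqref{e:BD} accordingly as $B=B_1+B_2$. Then $|B_2(z)|+|B_2'(z)|\le Ce^{-\re z}$ for large $\re z$, and
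$$
2\pi B_1=\sech*R_1'+\sech^2*I_1,\qquad2\pi B_1'=\sech*R_1''+\sech^2*I_1' .
$$
The Fourier transforms of $\sech$ and $\sech^2$ are $\pi/\cosh(\pi t/2)$ and $\pi t/\sinh(\pi t/2)$. By {\bf (H)}, $e^{\pi|t|/2}\wh{B_1'}(t)$ is in $L^2$. By the Paley--Wiener theorem, $B_1'$ is the Poisson integral in $\Sigma$ of its boundary values, and these are in $L^2$. They have the same modulus at $r+i\pi/2$ and $r-i\pi/2$; call it $B^*(r)$. Define
$$
\omega(s)^2:=\int_\R\frac{B^*(r)^2+e^{-|r|}}{(1+|s-r|)^2}\,dr .
$$
Then $\omega\in L^2\cap C_0$ and \eqref{e:om} holds. In particular $\omega(s)\ge c/(1+|s|)$, so $B_2$ satisfies the bounds in (i) and (ii).

(i) The Poisson kernel of $\Sigma$ at $s+iy$ is
$$
\frac{\cos y}{2\pi(\cosh(s-r)\mp\sin y)}\le\frac{Ce^{-|s-r|}}{\cos y}.
$$
By Jensen's inequality, $|B_1'(s+iy)|\le C\omega(s)(\cos y)^{-1/2}$. Integrate this from $s$ to $s+\re w$ and then vertically, using \eqref{e:om}.

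(ii) Put $G(q)=B_1'(s+\log q)$. By conformal invariance, $G$ is the Poisson integral of its boundary values in the right half-plane. So
$$
|G(1+it)|\le\frac1\pi\int_\R\frac{|G(iu)|}{1+(t-u)^2}\,du .
$$
The convolution of $(1+t^2)^{-1}$ with $(1+|t|)^{-1-\delta}$ is at most $C(1+|t|)^{-1-\delta}$. Hence the integral in (ii), for $B_1$, is at most $C\int B^*(s+r)e^{-\delta|r|}dr\le C\omega(s)$.

(iii) The functions $\frac1\pi\sech$ and $\frac12\sech^2$ are even probability densities with exponential tails. As distributions they therefore equal $\delta_0+l_1''$ and $\delta_0+l_2''$, where $l_j$ and $l_j'$ are bounded and decay exponentially. So for large $s$,
$$
B-\beta=E',\qquad E(s):=\tfrac12\,l_1*R_1''(s)+\tfrac1\pi\,l_2*I_1'(s)-\int_s^\infty B_2(r)\,dr .
$$
Both $E$ and $E'$ are square integrable near $+\infty$ and tend to zero. This gives $B(s)\in\JJ$ for large $s$. Finally, $h(B)-h(\beta)=h'(B)E'+O(|E'|^2)$. Integrate the first term by parts and use that $B'$ is square integrable near $+\infty$.
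\end{proof}

Enlarging $s_0$, we assume that $\overline\Pi(x_0)>0$, where $x_0:=e^{-s_0}$. For $s\in\R$ put
$$
\gamma(s):=B(s\vee s_0),\quad A(s):=\log\Phi(e^{s_0})+\int_{s_0}^s\gamma(r)dr,\quad K(s):=\int_0^s\kappa(\gamma(r))dr .
$$
Then $|\gamma'|\le C\omega$, and $e^{A(s)}=\Phi(e^s)$ for $s\ge s_0$. By Lemma \ref{l:B}(iii),
\begin{equation}\label{e:equiv}
\text{\eqref{e:test} holds if and only if }\int^\infty e^{-K(s)}ds<\infty .
\end{equation}

\subsection{Symbols}
At scale $e^{-s}$ we shall compare $H$ with the stable subordinator of index $\gamma(s)$. The errors are of order $\omega(s)$ and need not be integrable, so we must also keep track of cancellations. For $f:\R\to\mathbb C$ put
$$
[f]:=\sup\Big|\int_{t_1}^{t_2}h(\gamma(s))f(s)\,ds\Big|,\qquad\|f\|_0:=[f]+\sup_\R\frac{|f|}\omega .
$$
The first supremum is over $t_1<t_2$ and complex-valued $h$ with $\|h\|_{C^1(\JJ)}\le1$. We call $f$ \emph{negligible} if $\|f\|_0<\infty$. We say that $F$ has \emph{symbol} $F^\circ\in C^2(\JJ)$ if $F-F^\circ(\gamma)$ is negligible, and put
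$$
\|F\|:=\|F^\circ\|_{C^2(\JJ)}+\|F-F^\circ(\gamma)\|_0 .
$$
Symbols need not be unique; $\|F\|$ always refers to the specified one. A function given only on $[s_0,\infty)$ is extended to the left by the constant $F^\circ(\gamma(s_0))$.

\begin{lemma}\label{l:calc}
(a) $\|f\|_0\le C\sup|f|/\omega^2$ and $\|h(\gamma)f\|_0\le C\|h\|_{C^1}\|f\|_0$.

\noindent(b) $FG$ has symbol $F^\circ G^\circ$, and $\|FG\|\le C\|F\|\|G\|$. An integral $\int F_y\,\nu(dy)$ has symbol $\int F^\circ_y\,\nu(dy)$ and norm at most $\int\|F_y\|\,|\nu|(dy)$, provided this bound is finite.

\noindent(c) If $\re F\le k$ and $\re F^\circ\le k$, then $e^F$ has symbol $e^{F^\circ}$, and $\|e^F\|\le Ce^k(1+\|F\|)^2$.

\noindent(d) For $y\in\R$, $F(\cdot+y)$ has symbol $F^\circ$, and $\|F(\cdot+y)\|\le\wp(y)\|F\|$.

\noindent(e) For $w\in\Sigma_+$ we have $[\1_{[s_0,\infty)}B'(\cdot+w)]\le\wp(w)$. The function $B(\cdot+w)$ on $[s_0,\infty)$ has symbol $b\mapsto b$ and norm at most $\wp(w)$.
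\end{lemma}
\begin{proof}
Part (a) follows from the definitions and $\omega\in L^2\cap L^\infty$. Part (b) follows from (a) and Fubini's theorem. For (c), put $f=F-F^\circ(\gamma)$. Then $|e^F-e^{F^\circ(\gamma)}(1+f)|\le e^k|f|^2$, and we apply (a).

(d) We have $|h(\gamma(s-y))-h(\gamma(s))|\le\wp(y)\omega(s)\|h\|_{C^1}$. After a change of variables this gives $\|f(\cdot+y)\|_0\le\wp(y)\|f\|_0$. It remains to treat
$$
F^\circ(\gamma(s+y))-F^\circ(\gamma(s))=\int_0^y\big((F^\circ)'(\gamma)\gamma'\big)(s+r)\,dr .
$$
The function $\gamma'$ is negligible, because $h(\gamma)\gamma'$ is an exact derivative and so $[\gamma']\le1$. Now use (a) and the bound just proved.

(e) On $[s_0,\infty)$ put $D_w=B(\cdot+w)-B$, so that $B'(\cdot+w)=\gamma'+D_w'$. By integration by parts and Lemma \ref{l:B}(i),
$$
[\1_{[s_0,\infty)}D_w']\le2\sup|D_w|+\int_{s_0}^\infty|\gamma'D_w|\,ds\le\wp(w).
$$
This proves the first claim. The second follows from the first, Lemma \ref{l:B}(i), and $D_w=w\int_0^1B'(\cdot+\lambda w)d\lambda$.
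\end{proof}

\subsection{Densities}

\begin{lemma}\label{l:dens}
On $(0,x_0]$ the measures $V$ and $\Pi$ have densities
\begin{equation}\label{e:dens}
v(x)=x^{-1}e^{-A(s)}\mathsf v(s),\qquad\mu(x)=x^{-1}e^{A(s)}\mathsf m(s),\qquad s=-\log x,
\end{equation}
where $\mathsf v$ has symbol $1/\Gamma(b)$ and $\mathsf m$ has symbol $b/\Gamma(1-b)$.
\end{lemma}
\begin{proof}
Let $\re q=1$ and $w=\log q\in\Sigma_+$. For $s\ge s_0$ put
$$
\Lambda_w(s):=\log\Phi(e^{s+w})-\log\Phi(e^s)=w\int_0^1B(s+\lambda w)\,d\lambda .
$$
By Lemma \ref{l:calc}(e), $\Lambda_w$ has symbol $bw$ and norm at most $\wp(w)$. Integrating $B$ horizontally and then vertically, we get
$$
3\delta\re w-C\le\re\Lambda_w\le(1-3\delta)\re w+C .
$$
The symbol satisfies the same bounds. By Lemma \ref{l:calc}(c),
\begin{equation}\label{e:Lam}
\|e^{-\Lambda_w}\|\le C|q|^{-2\delta},\qquad\|e^{\Lambda_w}\|\le C|q|^{1-2\delta}.
\end{equation}
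The measures $xV(dx)$ and $x^2\Pi(dx)$ on $(0,\infty)$ have Laplace transforms
$$
\frac{\Phi'(\lambda)}{\Phi(\lambda)^2}=\frac{B(\log\lambda)}{\lambda\Phi(\lambda)},\qquad
-\Phi''(\lambda)=\frac{\Phi(\lambda)}{\lambda^2}\,(B-B^2-B')(\log\lambda).
$$
By \eqref{e:Lam} and Lemma \ref{l:B}(ii), both are integrable on the line $\re\lambda=e^s$. So the measures have continuous densities. Inversion on this line at $x=e^{-s}$ gives \eqref{e:dens} with
\begin{align*}
\mathsf v(s)&=\frac1{2\pi i}\int_{\re q=1}e^qB(s+w)e^{-\Lambda_w(s)}\frac{dq}q,\\
\mathsf m(s)&=\frac1{2\pi i}\int_{\re q=1}e^q(B-B^2-B')(s+w)e^{\Lambda_w(s)}\frac{dq}{q^2}.
\end{align*}
The term containing $B'$ is negligible. Indeed, by \eqref{e:Lam} and Lemma \ref{l:B}(ii), replacing $e^{\Lambda_w(s)}$ by $q^{\gamma(s)}$ changes it by $O(\omega^2)$. The resulting integral is $O(\omega)$ by Lemma \ref{l:B}(ii), and its seminorm $[\,\cdot\,]$ is finite by Lemma \ref{l:calc}(e).

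To the other terms we apply Lemma \ref{l:calc}(b). Since $\frac1{2\pi i}\int e^qq^{-k}dq=1/\Gamma(k)$ for $k>1$, the symbols are $b/\Gamma(1+b)$ and $(b-b^2)/\Gamma(2-b)$.
\end{proof}

We now choose $H'$. Change $\mathsf m$ on a bounded subinterval of $(-\infty,s_0)$, keeping it bounded and nonnegative, so that the function $\mu$ defined by \eqref{e:dens} for all $x>0$ satisfies $\int_{x_0}^\infty\mu=\overline\Pi(x_0)$. By Lemma \ref{l:calc}(a), $\mathsf m$ keeps its symbol. Let $H'$ have L\'evy density $\mu$. Its potential measure agrees with $V$ on $[0,x_0]$.

\begin{lemma}\label{l:g}
For $x=e^{-s}\le x_0$, the variable $-\log(O'(x)/x)$ has the density
$$
g(s,y)=\frac{e^{A(s+y)-A(s)}}{1+e^y}\,G_y(s),\qquad y\in\R,
$$
where $G_y\ge0$ has symbol $\pi^{-1}\sin\pi b$ and $\|G_y\|\le\wp(y)$.
\end{lemma}
\begin{proof}
Put $t=e^{-y}$. By \eqref{e:over}, $g(s,y)=tx^2\int_0^1v(xu)\mu(x(1-u+t))du$. With $y_1=-\log u$ and $y_2=-\log(1-u+t)$, this gives the stated form with
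$$
G_y(s)=\int_0^1\mathsf v(s+y_1)\,\mathsf m(s+y_2)\,e^{A(s)-A(s+y_1)}\,e^{A(s+y_2)-A(s+y)}\,\frac{(1+t)\,du}{u(1-u+t)} .
$$
We use this formula to define $G_y$ and $g$ for all real $s$. Note that $y_1\ge0$, $y_2\le y$ and $|y_2|\le|y|+1$. The two exponents are integrals of translates of $\gamma$. They and their symbols are at most $-3\delta y_1$ and $0$, respectively. By Lemma \ref{l:calc}(b)--(d),
$$
\|G_y\|\le\wp(y)\int_0^1u^{\delta-1}\frac{1+t}{1-u+t}\,du\le\wp(y).
$$
The symbol is the same integral computed for $\Phi(\lambda)=\lambda^b$. By \eqref{e:gb} it equals $\pi^{-1}\sin\pi b$.
\end{proof}

\section{The integral test}\label{s:test}

\subsection{Lyapunov functions}\label{ss:lyap}
A step of $S$ from $s\ge s_0$ is $j=y+y'$, where $(y,y')$ has law $g(s,y)dy\,\sigma(dy')$. Below, $\iint$ denotes integration with respect to $dy\,\sigma(dy')$. Put
$$
\DD f(s):=\iint\big(f(s+j)-f(s)\big)g(s,y),
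$$
so that $\DD f(s)={\bf E}_sf(S_1)-f(s)$ for $s\ge s_0$. For $\lambda\in[0,1]$ define, suppressing $y$ and $y'$,
$$
\mathsf g_\lambda(s):=g(s,y)\,e^{K(s)-K(s+\lambda j)} .
$$

\begin{lemma}\label{l:W}
The function $\mathsf g_\lambda$ has symbol $g_b(y)e^{-\lambda j\kappa(b)}$. Moreover $\|\mathsf g_\lambda\|\le W(y,y')$ for a function $W$, independent of $\lambda$, with $\iint We^{2\delta(|y|+|y'|)}<\infty$.
\end{lemma}
\begin{proof}
Consider $A(s+y)-A(s)-(y\vee0)+K(s)-K(s+\lambda y)$. It is the integral, over an interval of length $|y|$, of a function which at each point is the negative of one of the four quantities in \eqref{e:gap}. So it is at most $-3\delta|y|$. Also,
$$
K(s+\lambda y)-K(s+\lambda j)\le(-\kappa_-y')\vee(-\kappa_+y').
$$
The symbols obey the same bounds. By Lemmas \ref{l:calc} and \ref{l:g} we may take
$$
W=\wp(y)\wp(y')e^{-3\delta|y|}\big(e^{-\kappa_-y'}+e^{-\kappa_+y'}\big).
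$$
The integrability follows from $[\kappa_--3\delta,\kappa_++3\delta]\subset\MM$.
\end{proof}

The natural approximate scale function is $\int_0^se^{-K}$. Applying $\DD$ to it gives $e^{-K}\Delta$, where
$$
\Delta(s):=\iint j\int_0^1\mathsf g_\lambda(s)\,d\lambda .
$$
By Lemma \ref{l:W}, $\Delta$ has symbol $-\int_0^1m_b'(\lambda\kappa(b))d\lambda=-n_b(\kappa(b))=0$. Thus $\Delta$ is negligible. To cancel it we introduce, for $\chi=O(\omega)$, the operator
$$
\TT\chi(s):=\iint\Big(j\int_0^1\mathsf g_\lambda(s)\int_0^{\lambda j}\chi(s+r)\,dr\,d\lambda-\mathsf g_1(s)\chi(s+j)+\mathsf g_0(s)\chi(s)\Big).
$$

\begin{lemma}\label{l:corr}
There is a real negligible function $\chi$ with $\TT\chi=\Delta+O(\omega^2)$.
\end{lemma}
\begin{proof}
In the definition of $\TT$, replace each $\mathsf g_\lambda(s)$ by its symbol at $b$. The result has the form $\int\chi(s+r)T_b(dr)$, where $T_b$ is a signed measure with $\int e^{\delta|r|}|T_b|(dr)\le C$. By Lemma \ref{l:W} and \eqref{e:om},
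\begin{equation}\label{e:freeze}
\TT\chi(s)=\int\chi(s+r)\,T_{\gamma(s)}(dr)+O(\omega(s)^2).
\end{equation}
Write $\kappa=\kappa(b)$. For $|\re z|\le\delta$, using $n_b(\kappa)=0$,
\begin{align*}
\wh T_b(z):=\int e^{-zr}T_b(dr)&=\frac{n_b(\kappa+z)}z-m_b(\kappa+z)+1\\
&=\frac{n_b(\kappa+z)}z\,\big(1-z(\kappa+z)\big).
\end{align*}
This function has no zeros on the imaginary axis. Indeed, $\wh T_b(0)=n_b'(\kappa)>0$. For $z=it\ne0$, the last factor has real part $1+t^2$, and $|m_b(\kappa+it)|<m_b(\kappa)=1$.

By \eqref{e:m}, $m_b(\kappa(b)+z)$ and its $b$-derivatives decay exponentially as $|\im z|\to\infty$. Hence $\wh T_b(z)-1$ and its first two $b$-derivatives are $O(|z|^{-2})$, uniformly in $b\in\JJ$. By compactness, $\wh T_b$ is bounded away from zero in a strip $|\re z|\le\delta'$ independent of $b$. Fourier inversion on the two edges of this strip shows that $1/\wh T_b-1$ is the Laplace transform of a real function $k_b$ with
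$$
\|b\mapsto k_b(r)\|_{C^2(\JJ)}\le Ce^{-\delta'|r|}.
$$
Define
$$
\chi(s):=\Delta(s)+\int_\R k_{\gamma(s)}(u)\Delta(s+u)\,du .
$$
It is negligible by Lemma \ref{l:calc}. Since $|\gamma(s+r)-\gamma(s)|\le\wp(r)\omega(s)$,
$$
\chi(s+r)=\Delta(s+r)+\int_\R k_{\gamma(s)}(u)\Delta(s+r+u)\,du+O\big(\wp(r)\omega(s)^2\big).
$$
Insert this in \eqref{e:freeze} and use $T_b*(\delta_0+k_b)=\delta_0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}:}
Let $\chi$ be as in Lemma \ref{l:corr} and put $L(s)=\int_0^s\chi$. Because $\chi$ is negligible, $L$ is \emph{bounded}. For a bounded function $\Omega$ put
$$
f_\Omega(s):=\int_0^s\Omega e^{-K-L}\,dr+\big(\Omega\chi e^{-K-L}\big)(s).
$$
Then
\begin{align}\label{e:Df}
e^{K(s)+L(s)}\DD f_\Omega(s)=\iint\Big(&j\int_0^1\mathsf g_\lambda(s)\,\Omega(s+\lambda j)\,e^{L(s)-L(s+\lambda j)}d\lambda\\
&+\mathsf g_1(s)(\Omega\chi)(s+j)\,e^{L(s)-L(s+j)}-\mathsf g_0(s)(\Omega\chi)(s)\Big).\nonumber
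\end{align}

First take $\Omega\equiv1$. We have
$$
e^{L(s)-L(s+u)}=1-\int_0^u\chi(s+r)\,dr+O\big(\wp(u)\omega(s)^2\big).
$$
So by Lemmas \ref{l:W} and \ref{l:corr},
\begin{equation}\label{e:f1}
e^{K+L}\DD f_1=\Delta-\TT\chi+O(\omega^2)=O(\omega^2).
\end{equation}

Next take $\Omega(s)=-\int_s^\infty\omega^2$. Subtract from \eqref{e:Df} the same formula for $f_1$, multiplied by $\Omega(s)$. By \eqref{e:f1}, the subtracted quantity is $o(\omega^2)$ as $s\to\infty$. The second line of \eqref{e:Df} then contributes $O(\omega^3)$. In the first line we use
$$
j\big(\Omega(s+\lambda j)-\Omega(s)\big)\ge\frac{\lambda j^2}{(1+|j|)^2}\,\omega(s)^2,
$$
which follows from \eqref{e:om}. The function $\iint\int_0^1\lambda j^2(1+|j|)^{-2}\mathsf g_\lambda\,d\lambda$ has a strictly positive symbol, so it is bounded below by a positive constant for large $s$. Therefore $e^{K+L}\DD f_\Omega\ge c\,\omega^2$ for large $s$.

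It follows that, for a large constant $C_1$, the functions $f_\pm:=f_1\pm C_1f_\Omega$ satisfy
\begin{equation}\label{e:fpm}
\pm\DD f_\pm(s)\ge\omega(s)^2e^{-K(s)}\qquad\text{for large }s.
\end{equation}
We have $f_\pm(s)=\int_0^sw_\pm+(w_\pm\chi)(s)$, where $w_\pm=(1\pm C_1\Omega)e^{-K-L}\asymp e^{-K}$ near $+\infty$. Since $K$ is Lipschitz and $\chi\to0$, the term $(w_\pm\chi)(s)$ is of smaller order than both $\int_{s-1}^sw_\pm$ and $\int_s^{s+1}w_\pm$.

We may replace $f_\pm$ by a constant on a half-line $(-\infty,s_1]$ without changing the sign of $\DD f_\pm(s)$ for large $s$. Indeed, if $s+j\le s_1<s$, then $|j|\ge s-s_1$ and
$$
1+|f_\pm(s+j)|\le C(1+|j|)\max_{0\le\lambda\le1}e^{-K(s+\lambda j)},
$$
with $C$ depending on $s_1$. By Lemma \ref{l:W}, the replacement changes $\DD f_\pm(s)$ by $O(e^{-K(s)-\delta s})$. This is of smaller order than the right side of \eqref{e:fpm}, because $\omega(s)\ge c/(1+s)$.

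If $\int^\infty e^{-K}=\infty$, then $f_-(s)\to\infty$. Lemma \ref{l:crit}(c), with $F=f_-\1_{(s_1,\infty)}$ and $s_1$ large, shows that $0$ is inaccessible.

If $\int^\infty e^{-K}<\infty$, then $f_+(\infty)-f_+(s)\asymp\int_s^\infty e^{-K}$ on $(s_1,\infty)$ for a large $s_1$. Let $F=f_+(\infty)-f_+$ on this half-line and $F=1$ elsewhere. Lemma \ref{l:crit}(c) shows that $0$ is accessible. By \eqref{e:equiv}, the proof is complete. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{c:crit}:}
Both $\beta-a$ and $\beta'$ are square integrable near $+\infty$, so $\beta(s)\to a$ and Theorem \ref{t:main} applies. By Subsection \ref{ss:kappa}, $\kappa(\beta)=p(\beta-a)+O((\beta-a)^2)$. By Lemma \ref{l:B}(iii), $\int^s\beta=\log\Phi(e^s)+O(1)$. In the symmetric case $I=0$, so also $\int^s\beta=\frac12\log\Psi(e^s)+O(1)$. Now substitute $\lambda=e^s$ in \eqref{e:test}. \qed

\subsection{Examples}
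Let $\alpha(\cdot)$ be a $C^1$ function from $\R$ into a compact subinterval of $(0,2)$, with $\alpha'\in L^2\cap L^\infty$. Let $\eta$ be the symmetric pure jump process with L\'evy density
$$
\nu(x)=\frac1{|x|}\exp\int_0^{\log(1/|x|)}\alpha(r)\,dr .
$$
Suppose that $0\in\MM$ and that $\kappa$ exists on $(0,1)$. We claim that $0$ is accessible if and only if
\begin{equation}\label{e:ex}
\int^\infty\exp\Big(-\int^s\kappa\big(\alpha(r)/2\big)\,dr\Big)ds<\infty .
\end{equation}
Indeed, $\Psi(e^s)=2\int_\R(1-\cos e^{-y})\exp(\int_0^{s+y}\alpha)\,dy$. After normalization, the integrand is a probability density in $y$ bounded by $Ce^{-c|y|}$. Under this density, $R'(s)$ is the mean of $\alpha(s+y)$, and $R''(s)$ is the variance of $\alpha(s+y)$ plus the mean of $\alpha'(s+y)$. Define $E$ by
$$
R(s)=\int_0^s\alpha+\log\Big(2\int_\R(1-\cos e^{-y})e^{\alpha(s)y}dy\Big)+E(s).
$$
Then $|R''|$, $|R'-\alpha|$ and $|E|$ are at most $C\int e^{-c|y|}|\alpha'(s+y)|dy$, which is in $L^2\cap L^\infty$. So {\bf (H)} holds. Up to an integrable function, $\kappa(\beta)-\kappa(\alpha/2)$ equals $\frac12\kappa'(\alpha/2)(R'-\alpha)$. This is the derivative of a bounded function of $\alpha(s)$, plus $\frac12\kappa'(\alpha/2)E'$. The latter has a bounded primitive, by integration by parts. The claim follows.

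For instance, \eqref{e:ex} applies when $\alpha(s)=1+\frac12\sin(s^{1/3})$ for large $s$. This process is in no stable domain of attraction at small times.

For a critical example take $\alpha(s)=2a+k/s$ for large $s$. Then $\nu(x)=c|x|^{-1-2a}\log^k(1/|x|)$ near zero, and $0$ is accessible if and only if $k>2/p$. Consider the three laws
$$
\delta_1,\qquad\frac{du}{(1+u)^2},\qquad\frac{du}{\pi\sqrt u\,(1+u)} .
$$
For the Cauchy process they give, respectively, the absolute value, the process with nonlocal Neumann condition, and the path censored process, see \cite[Section 2.3]{KSV}. All three have $\ell_\phi=0$ and $a=1/2$, so \eqref{e:ksv} does not distinguish between them. The conditions for accessibility are $k>1$, $k>4/3$ and $k>2$, respectively.

\section{Sharpness of the square integrability assumption}\label{s:sharp}

Let $\phi$ be the point mass at $e^\ell$, $\ell\ne0$. Fix a smooth function $\eps:\R\to[0,1/4]$ which vanishes near $-\infty$ and equals $s^{-1/2}\log s$ near $+\infty$. Then $\eps\in L^q$ for all $q>2$. For large $s$ and all $y$,
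\begin{equation}\label{e:eps}
|\eps'(s+y)|+|\eps''(s+y)|\le\wp(y)\eps(s)^3,\qquad|\eps(s+y)-\eps(s)|\le|y|\wp(y)\eps(s)^3 .
\end{equation}
For $t>0$, let $\eta^{(t)}$ be the negative of the driftless subordinator with L\'evy density
$$
x^{-1-a}N(-\log x),\qquad N(s):=1+2\eps(s)\cos ts .
$$
In this section the $O$-terms refer to $s\to\infty$ with $t$ fixed.

\begin{lemma}\label{l:s1}
For $\eta^{(t)}$ we have $\Psi(\theta)\sim-\Gamma(-a)(i\theta)^a$, $\beta(s)\to a$, and $|R''|+|I'|+|I''|=O(\eps)$. Whether \eqref{e:test} holds does not depend on $t$.
\end{lemma}
\begin{proof}
We have $\Psi(e^s)=e^{as}\int_0^\infty(1-e^{-iu})u^{-1-a}N(s-\log u)\,du$. For $0<\re b<1$, $\int_0^\infty(1-e^{-iu})u^{-1-b}du=-\Gamma(-b)e^{i\pi b/2}$. Write $\Gamma(-a-it)/\Gamma(-a)=re^{i\vartheta}$ with $r>0$. By \eqref{e:eps},
$$
\Psi(e^s)=-\Gamma(-a)e^{i\pi a/2}e^{as}\big(1+\eps Z+O(\eps^3)\big),
$$
where
$$
Z(s)=2r\Big(\cosh\frac{\pi t}2\cos(ts+\vartheta)-i\sinh\frac{\pi t}2\sin(ts+\vartheta)\Big).
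$$
The first two derivatives of the remainder are also $O(\eps^3)$. This proves the first three claims.

Expand the logarithm to second order, and note that the mean value of $Z^2$ is real. We get
$$
\beta=a-c_t\,\eps\sin(ts+\vartheta)+\eps^2Z_2+O(\eps^3),\qquad
c_t=r\Big(t\cosh\frac{\pi t}2+\frac2\pi\sinh\frac{\pi t}2\Big)>0,
$$
where $Z_2$ is a trigonometric polynomial with mean zero. The product of $\eps$ or $\eps^2$ with such a polynomial has a bounded primitive. Hence
$$
\int^s\kappa(\beta)=\tfrac14c_t^2\kappa''(a)\int^s\eps^2+O(1)=\tfrac1{12}c_t^2\kappa''(a)(\log s)^3+O(1).
$$
So \eqref{e:test} holds if and only if $\kappa''(a)>0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:sharp}:}
By Lemma \ref{l:s1}, it suffices to find one $t$ for which $0$ is accessible and one for which it is inaccessible. We take $H'=H=-\eta^{(t)}$.

A jump of size $-ux$ from $x=e^{-s}$, followed by a return if $u>1$, changes $s$ by $j(u):=-\log|1-u|-\ell\1_{\{u>1\}}$. For Lipschitz $F$ put
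$$
\GG F(s):=\int_0^\infty\big(F(s+j(u))-F(s)\big)N(s-\log u)\,u^{-1-a}du .
$$
We claim that if $F\ge0$ and $\GG F\le0$ on $(s_1,\infty)$, then ${\bf E}_sF(S_1)\le F(s)$ for $s>s_1$. Let $f(z)=F(-\log z)$ for $z>0$ and $f(z)=F(-\ell-\log|z|)$ for $z<0$. The generator of $\eta^{(t)}$ maps $f$ to $x^{-a}\GG F(-\log x)$ on $(0,\infty)$. The process is decreasing, so Dynkin's formula gives $\E_xf(\eta^{(t)}_T)\le f(x)$, where $T$ is the first passage time below a level $x'\in(0,x)$. Almost surely $T=\tau$ for all small $x'$, and Fatou's lemma proves the claim.

For $0<\re b<1$ and $-1<\re z<\re b$, beta integrals over $(0,1)$ and $(1,\infty)$ give
$$
\psi(b,z):=\int_0^\infty(e^{-zj(u)}-1)\frac{du}{u^{1+b}}
=\frac{\Gamma(1+z)\Gamma(b-z)}{\Gamma(1+b)}\Big(e^{\ell z}-\frac{\sin\pi(b-z)}{\sin\pi b}\Big).
$$
Differentiating at $z=0$ and using $\ell=-\pi\cot\pi a$, we get
$$
d(b):=\int_0^\infty j(u)\frac{du}{u^{1+b}}=\frac{\pi\sin\pi(b-a)}{b\sin\pi a\,\sin\pi b} .
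$$
In particular $d(a)=0$. Put $w=it$. All the integrals $\int|j|\wp(j)\wp(\log u)u^{-1-a}du$ are finite, so \eqref{e:eps} yields
\begin{align*}
\GG[s]&=2\eps\re\big(d(a+w)e^{ws}\big)+O(\eps^3),\\
\GG[\eps e^{ws}]&=\eps e^{ws}\psi(a,-w)+\eps^2e^{2ws}\psi(a+w,-w)+\eps^2\psi(a-w,-w)+O(\eps^3),\\
\GG[\eps^2e^{2ws}]&=\eps^2e^{2ws}\psi(a,-2w)+O(\eps^3).
\end{align*}
The numbers $\psi(a,-w)$ and $\psi(a,-2w)$ have negative real parts. We may therefore define
$$
c_1=-\frac{d(a+w)}{\psi(a,-w)},\qquad c_2=-c_1\frac{\psi(a+w,-w)}{\psi(a,-2w)},
$$
and $F_0(s)=s+2\re(c_1\eps e^{ws}+c_2\eps^2e^{2ws})$. Then $F_0$ is Lipschitz and
$$
\GG F_0=Q(t)\eps^2+O(\eps^3),\qquad Q(t):=2\re\big(c_1\psi(a-w,-w)\big).
$$
By the formulas for $\psi$ and $d$,
$$
Q(t)=\frac{2\pi\Gamma(a)\Gamma(1+a)}{|\Gamma(1+a+w)|^2}\,
\re\left(\frac{\sin\pi w}{\sin\pi(a+w)}\cdot\frac{e^{-\ell w}-\sin\pi a/\sin\pi(a-w)}{\sin\pi(a+w)-e^{-\ell w}\sin\pi a}\right).
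$$
As $t\to\infty$, $\sin\pi(a+it)\sim\frac i2e^{\pi t-i\pi a}$ and $\sin\pi it\sim\frac i2e^{\pi t}$. So the real part above equals
$$
2e^{-\pi t}\big(\sin(2\pi a-\ell t)+o(1)\big).
$$
Since $\ell\ne0$, the function $Q$ takes both signs.

It remains to apply Lemma \ref{l:crit}(c). For Lipschitz $F$, the set $\{u:|j(u)|>s/2\}$ contributes $O(e^{-cs})$ to $\GG F(s)$. If $Q(t)<0$, then $F=F_0\vee0$ satisfies $\GG F\le0$ for large $s$, and $0$ is inaccessible. If $Q(t)>0$, take $F=1/(F_0\vee1)$. Taylor's formula gives
$$
\GG F=-F_0^{-2}\,\GG F_0+O(s^{-3})=-\big(Q(t)+o(1)\big)s^{-3}(\log s)^2 .
$$
This is negative for large $s$, and $0$ is accessible. \qed

\end{document}
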